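\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\x}{\boldsymbol x}
\newcommand{\n}{\boldsymbol n}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\p}{\boldsymbol p}
\newcommand{\w}{\boldsymbol w}
\newcommand{\aalpha}{\boldsymbol\alpha}
\newcommand{\fa}{\mathfrak a}

\title{Diffraction by a Penetrable Wedge: Explicit Spectral Functions and Their Maximal Analytical Continuation}
\author{Claude}
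\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kunz and Assier reduced diffraction by a right-angled no-contrast penetrable wedge to a functional problem for two unknown spectral functions in $\C^2$, and continued these functions onto one sheet. We solve this functional problem and complete the continuation. For any wedge angle, contrast and pair of wavenumbers, the spectral functions are given by a geometrically convergent series whose terms are elementary functions. For the right angle and any contrast, we continue them to all sheets, locate their singularities, and identify the complex manifold on which they live as the square of an infinitely sheeted Riemann surface. Additive crossing holds on every sheet. Real wavenumbers are included, and for these the wave may come from any direction not along a face.
\end{abstract}

\section{Introduction}

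The penetrable wedge is one of the canonical problems of diffraction theory. Unlike the ideal and impedance wedges \cite{Mal}, it has resisted explicit solution. It depends on the wedge angle $\Theta$, on the contrast parameter $\lambda$, and on the ratio $\nu=k_2/k_1$ of the interior and exterior wavenumbers.

Most analytical work takes one of these parameters close to a degenerate value. Kraut and Lehman \cite{KL} and Rawlins \cite{R77,R99} assume that $\nu$ is close to $1$ and evaluate the leading terms of a perturbation series. Budaev and Bogy \cite{BB} treat narrow wedges, and Nethercote, Assier and Abrahams \cite{NAA} treat high contrast. Other approaches lead to integral equations, which Berntsen \cite{Ber} solves by iteration and Daniele and Lombardi \cite{DL} solve numerically. Well-posedness and limiting absorption were proved by Mokeeva and Babich \cite{Mok,BM}. The closed forms proposed for the right angle do not solve the physical problem: Radlow's \cite{Rad} has the wrong corner behaviour \cite{KL}, and that of Matuzas \cite{Mat} fails reciprocity, as its author reports.

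Our starting point is the article \cite{KA} by Kunz and Assier. It treats $\Theta=\pi/2$ and $\lambda=1$, with absorbing media and incident angle $\vartheta_0\in(\pi,3\pi/2)$. Two spectral functions $\Psi_{++}$ and $\Phi_{3/4}$ are continued onto cut domains in $\C^2$, and the additive crossing property of \cite{AS} is proved at four points. The main result \cite[Theorem 4.2]{KA} is that functions with these properties solve the diffraction problem. The sequel \cite{KA2} expresses the far-field through values of the spectral functions, which remain unknown. Two questions are left open:
\begin{enumerate}
\item What is the solution of the functional problem?
\item On which complex manifold are the spectral functions defined, and what are their singularities there?
\end{enumerate}

We answer the first question for all $\Theta$, $\lambda$ and $\nu$ (Theorem \ref{thm:series}). The solution is a series in which every term is a polynomial in an angular variable $\theta$, with coefficients rational in $e^{i\theta}$. Each term is found by finitely many differentiations and algebraic operations. For $\lambda=1$ the series converges with ratio $|k_2-k_1|/|k_2+k_1|$, however different the wavenumbers are.

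We answer the second question for $\Theta=\pi/2$ and all $\lambda$ and $\nu\ne1$ (Theorem \ref{thm:main}). The singular lines found in \cite{KA} belong to infinite families, in which $\alpha_i^2$ runs through arithmetic progressions with step $k_2^2-k_1^2$.

Several of our tools are borrowed. Green's identity on the complexified circle underlies the Sommerfeld--Malyuzhinets method and the method of complex characteristics \cite{KM}. The inequality that ends the recursions in Lemma \ref{lem:GO} and Proposition \ref{prop:field} follows an argument of Croisille and Lebeau \cite{CL}, and continuation to the first sheet by such a recursion is not new. The conformal change of the expansion parameter is familiar from the theory of composites \cite{EM}.

In Section \ref{sec:form} we formulate the problem and reduce it to functions of one variable. These functions are computed in Section \ref{sec:series} and continued in Section \ref{sec:cont}. In Section \ref{sec:AC} we return to $\C^2$.

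\section{The functional problem for a general wedge}\label{sec:form}

\subsection{The physical problem}

In polar coordinates $(r,\vartheta)$, let $\mathrm{PW}=\{0<\vartheta<\Theta\}$ with $0<\Theta<2\pi$, and let $\lambda>0$. The total field $u$ equals $\psi$ in PW and $\phi$ outside, where
\begin{equation}
\Delta\phi+k_1^2\phi=0,\qquad \Delta\psi+k_2^2\psi=0,\qquad
\phi=\psi\ \text{ and }\ \partial_{\n}\phi=\lambda\,\partial_{\n}\psi\ \text{ on }\partial\mathrm{PW}.
\end{equation}
For now $k_1$ and $k_2$ have positive real and imaginary parts, so $\Re\nu>0$. The incident wave is $e^{-i(\fa_1x_1+\fa_2x_2)}$ with $(\fa_1,\fa_2)=k(\cos\vartheta_0,\sin\vartheta_0)$, where $k$ is the wavenumber on the ray $\vartheta=\vartheta_0$. We always assume one of the following:
\begin{enumerate}
\item[(A)] $\Theta+\pi/2<\vartheta_0<3\pi/2$;
\item[(B)] $\nu$ is real and the ray $\vartheta=\vartheta_0$ is not a face.
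\end{enumerate}
The setting of \cite{KA} falls under (A). If both conditions hold, we use (A).

Choose angles $0=\beta_0<\dots<\beta_M=2\pi$ such that one of them, $\beta_\iota$, equals $\Theta$, and such that $\omega_j=\beta_{j+1}-\beta_j\le\pi/2$. Put $\beta_{j+M}=\beta_j+2\pi$ and $S_j=\{\beta_j<\vartheta<\beta_{j+1}\}$. Ray $j$ has tangent $\bt_j=(\cos\beta_j,\sin\beta_j)$ and normal $\n_j=(-\sin\beta_j,\cos\beta_j)$. On this ray the superscripts $+$ and $-$ refer to $S_j$ and $S_{j-1}$, and $[f]=f^+-f^-$. Set
\[
(a_j,m_j)=(\lambda,\nu)\ \text{ if }S_j\subset\mathrm{PW},\qquad (a_j,m_j)=(1,1)\ \text{ otherwise}.
\]
With $\mu=-ik_1$, the problem reads $\Delta u=\mu^2m_j^2u$ in $S_j$ and $[u]=[a\partial_{\n}u]=0$. The incident wave is $U_{\rm in}(\mu\x)$, where $U_{\rm in}=e^{mr\cos(\vartheta-\vartheta_0)}$ and $m=k/k_1$.

To impose the radiation condition we subtract a geometrical optics field $U(\mu\x)$. In case (A), $U$ equals $U_{\rm in}$ outside PW and $0$ inside. In case (B), we start with $U_{\rm in}$ in the sectors whose closure contains the ray $\vartheta_0$, and $0$ elsewhere. Whenever a wave produces jumps proportional to $e^{pr}$ on a ray $j$, with $\Re p\ge0$, we cancel them by adding the reflected and transmitted waves
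\[
c^\pm\exp\big(p\,\bt_j\cdot\x-q^\pm|\n_j\cdot\x|\big)
\]
in the two adjacent sectors. Here $p=m^\pm\cos\theta^\pm$ and $q^\pm=m^\pm\sin\theta^\pm$, with $0\le\Re\theta^\pm\le\pi/2$ and $\Im\theta^\pm\ge0$.

\begin{lemma}\label{lem:GO}
This construction is well defined and terminates. In both cases, $g_j=-[U]$ and $h_j=-[a\partial_{\n}U]$ on ray $j$ are finite sums of terms $ce^{-\zeta r}$ with $\Re\zeta>0$ and $\Im\zeta\ge0$, and $\sum_{j=0}^{M-1} g_j(0)=0$.
\end{lemma}

\begin{proof}
Case (A) is clear, and the last sum telescopes. In case (B) we claim that every exponent $p$ has $\Im p\le0$ and differs from the number $m$ of the sector whose wave produced it. For the incident wave, $0\le p<m$.

Suppose that the claim holds for $p$ and that $\Re p\ge0$. Then $\theta^\pm$ exist, and $q^\pm$ lie in the closed first quadrant and are not both zero. So the determinant $a^+q^++a^-q^-$ of the equations for $c^\pm$ is nonzero. On the other ray of its sector, a new wave has exponent $p'=m\cos(\theta+\omega)$, which again satisfies the claim. Moreover,
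\begin{equation}\label{eq:gain}
\Re p-\Re p'=2m\cosh(\Im\theta)\sin(\Re\theta+\omega/2)\sin(\omega/2)\ge2m\sin^2(\omega/2).
\end{equation}
Hence there are only finitely many generations of waves.
\end{proof}

The physical solution is $u(\x)=U(\mu\x)+v_\mu(\x)$, where $v_\mu\in H^1(S_j)$ for every $j$. In case (A) this is the solution of \cite{KA}, with finite energy at the tip and decaying scattered and transmitted fields. The remainder satisfies
\begin{equation}\label{eq:v}
\Delta v_\mu=\mu^2m_j^2v_\mu\ \text{ in }S_j,\qquad [v_\mu]=g_j(\mu r),\quad [a\partial_{\n}v_\mu]=\mu h_j(\mu r)\ \text{ on ray }j.
\end{equation}
We shall vary the parameters in \eqref{eq:v} while keeping $g_j$ and $h_j$ fixed. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:LM}
Let $a_j,m_j,\mu\in\C$. Suppose that all the numbers $a_j$ and $a_j\mu^2m_j^2$ lie in one open half-plane with $0$ on its boundary, and that $\Re(\mu\zeta)>0$ for all exponents $\zeta$. Then \eqref{eq:v} has a unique solution in $\prod_jH^1(S_j)$, and it depends holomorphically on the parameters. In each closed sector,
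\begin{equation}\label{eq:est}
|v_\mu|\le Ce^{-2\varepsilon r},\qquad |\nabla v_\mu|\le Cr^{\eta-1}e^{-2\varepsilon r},
\end{equation}
with $C,\varepsilon,\eta>0$ locally uniform in the parameters.
\end{lemma}

For the physical $a_j$ and $m_j$, the lemma applies whenever $\arg(-ik_1)\le\arg\mu\le0$. Indeed, the numbers $0$, $\arg\mu$ and $\arg(\mu\nu)$ then differ pairwise by less than $\pi/2$.

\subsection{Reduction to functions of one variable}

Write $v=v_1$, and on the two sides of ray $j$ let
\[
N_j^\pm(p)=\int_0^\infty(a\partial_{\n}v)^\pm e^{-pr}dr,\qquad D_j^\pm(p)=\int_0^\infty v^\pm e^{-pr}dr .
\]
Add to these the corresponding transforms of $U$, using $e^{wr}\mapsto1/(p-w)$. The result does not depend on the side, and we call it $W_j=(N_j,D_j)$. It is meromorphic for $\Re p>-\varepsilon$, and its finitely many poles there come from $U$. For $\p\in\C^2$, put
\[
B_j^a(\p)=N_j(\p\cdot\bt_j)+a\,(\p\cdot\n_j)\,D_j(\p\cdot\bt_j),\qquad \Lambda_a=B^a_0-B^a_\iota .
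\]

As in \cite{KA}, $\Psi_{++}$ and $\Phi_{3/4}$ are the Fourier transforms, with kernel $e^{i\aalpha\cdot\x}$, of $\psi$ over PW and of the scattered field over the exterior. The transform of a plane wave over a sector is always understood as a rational function. Let $P_{++}$ be the transform of the incident wave over the exterior. It is zero for incidence from inside PW. Otherwise, for the right angle, it is $1/((\alpha_1-\fa_1)(\alpha_2-\fa_2))$.

\begin{proposition}\label{prop:split}
If $\p\cdot\p=m_j^2$, and $\p\cdot\bt_j$ and $\p\cdot\bt_{j+1}$ have real parts greater than $-\varepsilon$, then
\begin{equation}\label{eq:circle}
B_j^{a_j}(\p)=B_{j+1}^{a_j}(\p).
\end{equation}
Moreover, as meromorphic germs at $\aalpha=0$,
\begin{equation}\label{eq:split}
\Psi_{++}(\aalpha)=\frac{\Lambda_\lambda(\aalpha/k_1)}{\lambda(k_2^2-\alpha_1^2-\alpha_2^2)},\qquad
\Phi_{3/4}(\aalpha)+P_{++}(\aalpha)=-\frac{\Lambda_1(\aalpha/k_1)}{k_1^2-\alpha_1^2-\alpha_2^2}.
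\end{equation}
\end{proposition}

\begin{proof}
Let $\hat u_j(\p)=\iint_{S_j}(U+v)e^{-\p\cdot\x}d\x$. Green's identity gives
\begin{equation}\label{eq:green}
a_j(\p\cdot\p-m_j^2)\,\hat u_j(\p)=B_j^{a_j}(\p)-B_{j+1}^{a_j}(\p).
\end{equation}
For $v$ this is justified by \eqref{eq:est}. For each plane wave it is an identity of rational functions. The poles of $\hat u_j$ lie on lines, so \eqref{eq:circle} follows.

For $\mu>0$, uniqueness gives $v_\mu(\x)=v(\mu\x)$, so $\mu^2\iint_{S_j}v_\mu e^{-\mu\p\cdot\x}d\x$ does not depend on $\mu$. For small $\p$ this quantity is holomorphic in $\mu$ along a path from $1$ to $-ik_1$, and hence constant. The Fourier transform of $u$ over $S_j$ is therefore $-k_1^{-2}\hat u_j(\aalpha/k_1)$. Summing \eqref{eq:green} over the sectors of each medium gives \eqref{eq:split}.
\end{proof}

\begin{remark}[Real wavenumbers]
The $W_j$ depend on $k_1$ and $k_2$ only through $\nu$, and in case (A) this dependence is holomorphic. So the spectral functions have a limit as $\Im k_{1,2}\to0$, taken at fixed $\nu$ in case (B). The limit is again given by \eqref{eq:split}. From now on, positive real wavenumbers are allowed.
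\end{remark}

\section{Solution of the functional problem}\label{sec:series}

\subsection{Auxiliary functions and operators}

We shall compute
\[
G_j^\pm(\chi)=N_j^\pm(\cos\chi)+\sin\chi\,D_j^\pm(\cos\chi),\qquad |\Re\chi|<\pi/2 .
\]
The even and odd parts of $G_j^\pm$ give $W_j$ on $\Re p>0$. The difference $E_j=G_j^+-G_j^-$ is known. It equals $\hat h_j(\cos\chi)+\sin\chi\,\hat g_j(\cos\chi)$, where the Laplace transforms $\hat g_j$ and $\hat h_j$ are rational.

Let $\mathcal E$ be the space of finite sums $\sum_{l\ge0}(\theta/2\pi)^lR_l(\theta)$, where each $R_l$ is rational in $e^{i\theta}$. It is closed under translations and under the commuting operators
\[
\Pi G(\chi)=\frac{G(\chi)-G(-\chi)}2,\qquad LG(\chi)=-\cot\chi\;G'(\chi)+\frac{\Pi G(\chi)}{\sin^2\chi}.
\]
If $G=N(p)+\sin\chi\,D(p)$ with $p=\cos\chi$, then $L$ sends $(N,D)$ to $(pN',\,pD'+D)$. Hence, as Taylor series in $\log a$ and $\log m$,
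\begin{equation}\label{eq:snell}
N(m\cos\chi)+am\sin\chi\,D(m\cos\chi)=\exp(\Pi\log a+L\log m)\,G(\chi).
\end{equation}

Call $w\in\C$ \emph{admissible} if $1$, $\lambda^w$ and $\lambda^w\nu^{2w}$ lie in an open half-plane with $0$ on its boundary. The admissible set is open and contains $[0,1]$. So there are a holomorphic function $w(z)$ on $|z|<1$ with admissible values, and a point $z_*$ of this disc, such that $w(0)=0$ and $w(z_*)=1$. For instance, map the disc conformally onto a thin neighbourhood of $[0,1]$. For real $\nu$ and $(\lambda,\nu)\neq(1,1)$ we can take
\begin{equation}\label{eq:rate}
w(z)=\frac2{\log\kappa}\log\frac{1+z}{1-z},\qquad z_*=\frac{\sqrt\kappa-1}{\sqrt\kappa+1},\qquad
\kappa=\frac{\max(1,\lambda,\lambda\nu^2)}{\min(1,\lambda,\lambda\nu^2)},
\end{equation}
because then $|\Im w|\log\kappa<\pi$. For $\lambda=1$ and any $\nu\ne1$ we can take $\nu^{w(z)}=(1+z)/(1-z)$ and $z_*=(\nu-1)/(\nu+1)$.

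Finally, define polynomials $T_{j,n}$ in $\Pi$ and $L$ by
\[
\exp\big(w(z)(\Pi\log a_j+L\log m_j)\big)=1+\sum_{n\ge1}T_{j,n}z^n .
\]
They vanish for the exterior sectors.

\subsection{The series}

We define $G^\pm_{j,n}\in\mathcal E$ for $0\le j<M$ by recursion on $n\ge0$. Below, $\delta_{n0}$ is the Kronecker symbol and $\mathsf B_l$ is the $l$th Bernoulli polynomial.

\medskip\noindent\textbf{Step 1.} Put
\begin{gather*}
A_j^+=\sum_{l=1}^nT_{j,l}G^+_{j,n-l},\qquad A_j^-=\sum_{l=1}^nT_{j-1,l}G^-_{j,n-l},\\
J_j(\theta)=(\delta_{n0}E_j+A_j^+-A_j^-)(\theta-\beta_j).
\end{gather*}

\noindent\textbf{Step 2.} Write $J_0+\dots+J_{M-1}=\sum_l(\theta/2\pi)^lR_l(\theta)$, and put
\[
H_{-1}(\theta)=-\sum_l\frac{\mathsf B_{l+1}(1+\theta/2\pi)}{l+1}R_l(\theta),\qquad H_j=H_{j-1}+J_j .
\]

\noindent\textbf{Step 3.} Form the finite sum of residues
\[
V(\theta)=\sum_{j=0}^{M-1}\ \sum_{\beta_j\le\Re\xi_0<\beta_{j+1}}\Res_{\xi=\xi_0}\Big(\frac12\cot\frac{\theta-\xi}2\,H_j(\xi)\Big),
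\]
and set
\[
G^+_{j,n}(\chi)=(H_j-V)(\beta_j+\chi)-A_j^+(\chi),\qquad G^-_{j,n}=G^+_{j,n}-\delta_{n0}E_j .
\]

\begin{theorem}\label{thm:series}
For every $\Theta$, $\lambda$ and $\nu$, in cases (A) and (B),
\begin{equation}\label{eq:series}
G_j^\pm(\chi)=\sum_{n\ge0}z_*^n\,G^\pm_{j,n}(\chi),\qquad|\Re\chi|<\pi/2 .
\end{equation}
On compact sets, the error after $n$ terms is $\mathcal O(\rho^n)$ for every $\rho>|z_*|$. Together with \eqref{eq:split}, this determines $\Psi_{++}$ and $\Phi_{3/4}$.
\end{theorem}

\begin{proof}
Solve \eqref{eq:v} with $\mu=1$ and with $(a_j,m_j)$ replaced by $(a_j^{w(z)},m_j^{w(z)})$. By Lemma \ref{lem:LM}, the resulting functions $G_j^\pm(\chi;z)$ are holomorphic for $|\Re\chi|<\pi/2$ and $|z|<1$. At $z=z_*$ they equal $G_j^\pm$. By Cauchy's estimates, it suffices to show that their Taylor coefficients in $z$ obey the recursion.

For small $z$, write $(a,m)$ for the modified parameters of $S_j$, and let
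\[
F_j(\theta;z)=a\int_0^\infty\big(r^{-1}\partial_\vartheta v+m\sin(\theta-\vartheta)\,v\big)\,e^{-mr\cos(\theta-\vartheta)}dr .
\]
The integral is taken along any ray $\vartheta$ of $\overline{S_j}$ with $|\Re\theta-\vartheta|<\pi/4$. By Green's identity it does not depend on this ray. So $F_j$ is holomorphic for $\beta_j-\pi/4<\Re\theta<\beta_{j+1}+\pi/4$, and $F_{j+M}(\theta+2\pi)=F_j(\theta)$.

Let $v_j(0)$ be the value of $v$ at the tip of $S_j$. By \eqref{eq:est}, $F_j\to\pm iav_j(0)$ as $\Im\theta\to\pm\infty$, uniformly in $\Re\theta$ and in small $z$. Thus each Taylor coefficient $F_{j,n}$ is holomorphic in the same strip and has limits $\pm c_{j,n}$, which are opposite at the two ends.

Suppose that the recursion gives the right coefficients at all orders below $n$. Compute $F_j$ and $F_{j-1}$ along ray $j$, and use \eqref{eq:snell}. The true coefficients of order $n$ satisfy
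\begin{equation}\label{eq:FG}
F_{j,n}(\beta_j+\chi)=G^+_{j,n}(\chi)+A_j^+(\chi),\qquad F_{j-1,n}(\beta_j+\chi)=G^-_{j,n}(\chi)+A_j^-(\chi).
\end{equation}
Hence $F_{j,n}-F_{j-1,n}=J_j=H_j-H_{j-1}$. The identity $\mathsf B_{l+1}(x+1)-\mathsf B_{l+1}(x)=(l+1)x^l$ gives $H_{M-1}(\theta+2\pi)=H_{-1}(\theta)$. The functions $F_{j,n}-H_j$ therefore join to a single $2\pi$-periodic meromorphic function. Now $V$ is $2\pi$-periodic and has the same principal parts as $H_j$ in $\beta_j\le\Re\theta<\beta_{j+1}$. So $Q=F_{j,n}-H_j+V$ is entire and $2\pi$-periodic.

Suppose that an element of $\mathcal E$ has a finite limit along a vertical half-line. Expansion in powers of $e^{\pm i\theta}$ shows that $R_0$ tends to this limit and that the other $R_l$ tend to zero, exponentially fast and uniformly in $\Re\theta$. This applies to $J_j$, whose limits along $\Re\theta=\beta_j$ are $\pm(c_{j,n}-c_{j-1,n})$. These limits sum to zero over $j$, so $H_{-1}\to0$ at both ends. Consequently each $H_j$ has opposite limits at the two ends. The same holds for $V$, which is a linear combination of cotangents and their derivatives.

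Thus $Q$ is bounded and has opposite limits, and Liouville's theorem gives $Q=0$. Inserting $F_{j,n}=H_j-V$ in \eqref{eq:FG} gives Step 3.
\end{proof}

\begin{remark}[The first terms]
In the setting of \cite{KA}, take $\nu^{w(z)}=(1+z)/(1-z)$. At order $0$ the recursion returns the undisturbed incident wave. At order $1$ it gives
\[
\sum_jJ_j(\theta)=\frac4{(\cos\theta-\cos\vartheta_0)(\sin\theta-\sin\vartheta_0)},
\]
which is the angular factor of the Born approximation. For $\nu=1.31$ one has $z_*\approx0.134$.
\end{remark}

\subsection{Recovery of the physical field}

Once $U$ is fixed, any ray can be added to the subdivision. It is therefore enough to recover $u$ on the rays $\beta_j$.

\begin{proposition}\label{prop:field}
Let $\nu$ be real. Then $W_j$ continues meromorphically to $\C\setminus(-\infty,-\min(1,\nu)]$, and holomorphically to $\{|p|\ge R,\ |\arg p|\le2\pi\}$ for some $R$. Each value is obtained from finitely many values of \eqref{eq:series}. For $r>0$,
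\begin{equation}\label{eq:field}
u(r,\beta_j)=\frac1{2\pi i}\int D_j(p)\,e^{\mu rp}dp,\qquad \mu=-ik_1,
\end{equation}
where the contour runs in $|p|\ge R$ from the direction $\arg p=-\pi-\arg\mu$ to the direction $\arg p=\pi-\arg\mu$. For real $k_1$, the integral is the limit of $u$ as the absorption tends to zero.
\end{proposition}

\begin{proof}
In each sector adjacent to ray $j$, write $p=m\cos\theta$, $q=m\sin\theta$, $p'=m\cos(\theta-\omega)$ and $q'=m\sin(\theta-\omega)$. Then \eqref{eq:circle} reads
\[
N_j(p)\pm aqD_j(p)=N_{j\pm1}(p')\pm aq'D_{j\pm1}(p').
\]
These two equations for $W_j(p)$ have determinant $a^+q^++a^-q^-$, up to sign. If $\Re p\le0$ and $p$ is off the cut, take $\pi/2\le\Re\theta<\pi$. Then $\Re q>0$, the point $p'$ is off the cut, and $\Re p'-\Re p\ge2m\sin^2(\omega/2)$ as in \eqref{eq:gain}. Induction gives the first continuation.

By \eqref{eq:est}, $N_j$ and $pD_j$ are bounded for large $p$ in closed subsectors of $|\arg p|<\pi/2$. For large $p$ with $\arg p\ge\pi/4$ we have $q\sim-ip$ and $p'\sim pe^{-i\omega}$. So finitely many steps extend holomorphy and these bounds up to $\arg p=2\pi$. Negative arguments are treated likewise.

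For $\mu>0$, formula \eqref{eq:field} is the inverse Laplace transform. Both sides are holomorphic in $\mu$ along a path to $-ik_1$, and the integral is also holomorphic near $\arg\mu=-\pi/2$.
\end{proof}

\section{Analytical continuation to all sheets}\label{sec:cont}

From now on $\Theta=\pi/2$ and $\nu\neq1$. The sectors are the quadrants, so $\beta_n=n\pi/2$ for $n\in\Z$, and $S_n=\mathrm{PW}$ exactly when $4\mid n$. The faces are the rays $n\equiv0,1\pmod4$. Put $d=\nu^2-1$ and $s_*=(\fa_1/k_1)^2$.

\subsection{A chain of square roots}

For $p^2+q^2=m_n^2$ and $\Re p,\Re q>-\varepsilon$, identity \eqref{eq:circle} becomes
\begin{equation}\label{eq:quad}
\mathcal F_n(p,q):=N_n(p)+a_nqD_n(p)=N_{n+1}(q)-a_npD_{n+1}(q).
\end{equation}
Since $m_n^2\notin(-\infty,0]$, we may shrink $\varepsilon$ so that no point of these circles has both $|\Re p|<\varepsilon$ and $|\Re q|<\varepsilon$.

Define affine functions of $s\in\C$ by $s_0=s$ and $s_n+s_{n+1}=m_n^2$. Explicitly,
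\begin{equation}\label{eq:chain}
s_{4l-2}=s_{4l}=s-ld,\qquad s_{4l+1}=s_{4l+3}=\nu^2+ld-s .
\end{equation}
Their zeros form the closed discrete set
\[
\mathcal B=d\Z\cup(1+d\Z).
\]
Let $p_n$ be a local branch of $\sqrt{s_n}$ with $\Re p_n>-\varepsilon$. We always take $p_{n-1}=p_{n+1}$ for $n\equiv2,3$. We write $W_n=(N_n,D_n)$ for $W_n(p_n)$, and put
\[
f_n=\mathcal F_n(p_n,p_{n+1}),\qquad b_n=a_{n-1}p_{n-1}+a_np_{n+1}.
\]
By \eqref{eq:quad},
\begin{equation}\label{eq:Wf}
D_n=(f_n-f_{n-1})/b_n,\qquad N_n=f_n-a_np_{n+1}D_n .
\end{equation}

Let $\mathcal R_0$ be the $\C$-algebra generated by all $p_n$ and by the functions $1/(a_{n-1}p_{n-1}\pm a_np_{n+1})$ with $n\equiv0,1$. Let $\mathcal R$ be obtained from it by also inverting the $p_n$. The denominators in $\mathcal R_0$ vanish only on the set $\mathcal Z$ of Brewster points. This set is empty for $\lambda=1$, and otherwise
\[
\mathcal Z=(s_B+d\Z)\cup(1-s_B+d\Z),\qquad s_B=\frac{\lambda^2\nu^2-1}{\lambda^2-1}.
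\]
Units of $\mathcal R$ have no zeros or poles outside $\mathcal B\cup\mathcal Z$.

Every wave $e^{\w\cdot\x}$ in $U$ has $w_1^2+w_2^2\in\{1,\nu^2\}$. Each step in the construction of $U$ preserves $w_1^2$ or $w_2^2$. So $w_1^2\in s_*+d\Z$ and $w_2^2\in1-s_*+d\Z$. By \eqref{eq:chain}, the $f_n$ can have poles only over $s_*+d\Z$.

\subsection{Continuation formulae}

Suppose that $|\Re p_n|<\varepsilon$. Express $\mathcal F_n$ through $W_{n+1}$ and $\mathcal F_{n-1}$ through $W_{n-1}$, and use \eqref{eq:Wf}. This gives
\begin{equation}\label{eq:flip}
\begin{aligned}
\mathcal F_n(-p_n,p_{n+1})&=f_n+\frac{2a_np_n}{b_{n+1}}\,(f_{n+1}-f_n),\\
\mathcal F_{n-1}(p_{n-1},-p_n)&=f_{n-1}+\frac{2a_{n-1}p_n}{b_{n-1}}\,(f_{n-2}-f_{n-1}).
\end{aligned}
\end{equation}
Each fraction equals $1$ unless the index of its denominator is that of a face. Thus both fractions belong to $\mathcal R_0$ and are units of $\mathcal R$.

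\begin{theorem}\label{thm:cont}
The functions $f_n$, $W_0$ and $W_1$ continue meromorphically along every path in $\C\setminus\mathcal B$. Near $\sigma\in\mathcal B$, every branch is meromorphic in $\sqrt{s-\sigma}$. All poles lie over $(s_*+d\Z)\cup\mathcal Z$.
\end{theorem}

\begin{proof}
At $s\notin\mathcal B$ choose the germs $p_n$ with $\Re p_n(s)\ge0$. Let $\mathcal M_s$ be the $\mathcal R_0$-module generated by the $f_n$. It contains the components of $W_0$ and $W_1$. It also contains every germ $\mathcal F_n(\pm p_n,\pm p_{n+1})$ whose two arguments have real part greater than $-\varepsilon$. Indeed, by our choice of $\varepsilon$ at most one of the signs is a minus, so \eqref{eq:flip} applies.

The parabola $\{p^2:\Re p=-\varepsilon\}$ has distance $\varepsilon^2$ from $(-\infty,0]$. So along any path from $s$ to $s'$ of diameter less than $\varepsilon^2$, all the $p_n$ keep real part greater than $-\varepsilon$. Hence $\mathcal M_s$ continues into $\mathcal M_{s'}$. This step size does not depend on $n$ or $s$, so every path splits into finitely many such steps.

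The same observation applies in a small punctured disc about $\sigma$. There each $p_n$ is holomorphic in $\sqrt{s-\sigma}$, which gives the local behaviour. Poles can come only from the generators or from the coefficients.
\end{proof}

To describe the monodromy we fix a base domain $\Omega$. For real $\nu$ it is the upper half-plane. Otherwise it is the complement of the disjoint cuts $ld+(-\infty,0]$ and $ld+[1,\infty)$, $l\in\Z$. In both cases $\Omega$ is simply connected, and on it we take $\Re p_n>0$ for all $n$. The translation $s\mapsto s-d$ preserves $\Omega$ and raises all indices by $4$.

Let $\gamma_\sigma$ denote continuation along the loop that approaches $\sigma\in\mathcal B$ within $\Omega$ and encircles it once. These loops generate $\pi_1(\C\setminus\mathcal B)$. The set $I_\sigma=\{n:s_n(\sigma)=0\}$ is finite and contains no two consecutive integers. The proof above gives the following rule.
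\begin{quote}
For $n\in I_\sigma$, the loop $\gamma_\sigma$ changes the sign of $p_n$ and replaces $f_n$ and $f_{n-1}$ by the right-hand sides of \eqref{eq:flip}. It fixes all other $p_n$ and $f_n$, and it fixes $W_n$ for $n\notin I_\sigma$.
\end{quote}
Every branch is therefore an explicit finite combination of values of the series \eqref{eq:series} and of the rational transforms of $U$.

\subsection{Exactness of the singular set}

We now show that the branches produced by this rule do not collapse.

\begin{definition}
An \emph{expression} is a finite sum $\sum c_jf_j$ with $c_j\in\mathcal R$. It \emph{ends at $n$} if $c_n$ is a unit and $c_j=0$ for $j>n$. It \emph{begins at $n$} if $c_n$ is a unit and $c_j=0$ for $j<n$.
\end{definition}

\begin{lemma}\label{lem:push}
If an expression ends at $n$, its continuation around the zero of $s_n$ ends at $n+1$. If it begins at $n$, its continuation around the zero of $s_{n+1}$ begins at $n-1$.
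\end{lemma}

\begin{proof}
A loop moves indices by at most one. The new extreme coefficient is the continuation of the old one, multiplied by a fraction from \eqref{eq:flip}.
\end{proof}

Let $\gamma=\gamma_0$ and $\delta=\gamma_{\nu^2}$ be the loops around the zeros of $s_0$ and $s_1$. Put $\mathcal C=\gamma\delta-\delta\gamma$. The two loops commute on the fraction field $\mathcal K$ of $\mathcal R$, so $\mathcal C(cf)=(\gamma\delta c)\,\mathcal Cf$ for $c\in\mathcal K$.

\begin{lemma}\label{lem:comm}
We have $\mathcal Cf_j=0$ for $j\ne0$, and
\[
\mathcal Cf_0=-\frac{4\lambda p_0p_1}{b_0b_1}\,\ell,\qquad \ell=\lambda(N_2-N_{-1})+p_{-1}D_2+p_2D_{-1}.
\]
In particular, $\mathcal Cf_0$ is an expression ending at $2$.
\end{lemma}

\begin{proof}
Suppose that $n\in I_0$ and $n'\in I_{\nu^2}$ are adjacent, so that $s_n+s_{n'}\in\{1,\nu^2\}$. If $n$ were odd, this sum would be $-s+(s-\nu^2)=-\nu^2$, which is impossible as $\Re\nu>0$. So $n$ is even, $s_n=s$ and $s_{n'}=\nu^2-s$. By \eqref{eq:chain}, $(n,n')=(0,1)$.

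Thus, for $j\neq0$, one of $j$ and $j+1$ lies outside $I_0\cup I_{\nu^2}$. By \eqref{eq:quad}, $f_j$ is then a $\mathcal K$-linear combination of functions fixed by both loops, so $\mathcal Cf_j=0$. It also follows that both loops fix $p_{-1}$, $p_2$, $W_{-1}$ and $W_2$, that $\delta$ fixes $Y_0=D_0/b_1$, and that $\gamma$ fixes $Y_1=D_1/b_0$. Hence
\[
(1-\gamma)(1-\delta)(Y_0+Y_1)=\mathcal CY_1=-\frac{\mathcal Cf_0}{(p_{-1}-\lambda p_1)(p_2-\lambda p_0)} .
\]
On the other hand, \eqref{eq:Wf} and \eqref{eq:quad} give
\[
Y_0+Y_1=\frac{f_1-f_{-1}}{b_0b_1}
=\frac{(N_2-N_{-1}-p_1D_2-p_0D_{-1})(p_{-1}-\lambda p_1)(p_2-\lambda p_0)}{(p_{-1}^2-\lambda^2p_1^2)(p_2^2-\lambda^2p_0^2)} .
\]
On this function, $(1-\gamma)(1-\delta)$ returns four times the part that is odd in both $p_0$ and $p_1$. That part of the numerator is $\lambda p_0p_1\ell$, which proves the formula. By \eqref{eq:Wf}, $\ell$ ends at $2$ with coefficient $b_0/(2p_1)$.
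\end{proof}

By translation we obtain operators $\mathcal C_l$, $l\in\Z$, such that $\mathcal C_lf_j=0$ for $j\ne4l$ and $\mathcal C_lf_{4l}$ ends at $4l+2$.

Call $\vartheta_0$ \emph{exceptional} if $s_*\in\mathcal B\cup\mathcal Z$. Since $s_*$ is bounded, only finitely many angles are exceptional.

\begin{lemma}\label{lem:pole}
Let $\vartheta_0$ be non-exceptional. For each $\sigma\in s_*+d\Z$ there is an integer $n(\sigma)$ such that every expression ending at $n(\sigma)$ has a pole at $\sigma$, approached from $\Omega$. Moreover, $n(\sigma+d)=n(\sigma)+4$.
\end{lemma}

\begin{proof}
A wave $e^{\w\cdot\x}$ in $S_n$ contributes $a_n(q+\w\cdot\n_n)/(p-\w\cdot\bt_n)$ to $\mathcal F_n$. On the circle, its only pole is at $(p,q)=(\w\cdot\bt_n,\w\cdot\n_n)$. In the quadrant containing the ray $\vartheta_0$, both coordinates of this point are positive for the incident wave. For every added wave, one of them has non-positive real part. So the incident pole is not cancelled.

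By translation, some $f_n$ has a pole at each $\sigma\in s_*+d\Z$. Only finitely many do, because $|s_n(\sigma)|\to\infty$ as $|n|\to\infty$. Let $n(\sigma)$ be the least such index. In an expression ending at $n(\sigma)$, the last term has a pole at $\sigma$ and the other terms are regular there.
\end{proof}

\begin{theorem}\label{thm:indep}
Suppose that $\vartheta_0\in(\pi,3\pi/2)$ or that $\vartheta_0$ is non-exceptional. Then the functions $1$ and $f_n$, $n\in\Z$, are linearly independent over $\mathcal K$.
\end{theorem}

\begin{proof}
We first show that $\ell\not\equiv0$. Let $\vartheta_0$ be non-exceptional, and choose $\sigma$ with $n(\sigma)\ge2$. By Lemma \ref{lem:push}, some continuation of $\ell$ ends at $n(\sigma)$, and so it has a pole.

Now let $\vartheta_0\in(\pi,3\pi/2)$. In $\Re p>-\varepsilon$, the only poles of $W_2(p)$ and $W_{-1}(p)$ are at $|\cos\vartheta_0|$ and $|\sin\vartheta_0|$, respectively. Let $s_2\to\cos^2\vartheta_0$. Then $p_1\to|\sin\vartheta_0|$, and $W_{-1}$ stays bounded because $p_{-1}^2=p_1^2-d$. The polar part of $W_2$ is $(|\sin\vartheta_0|,1)/(p_2-|\cos\vartheta_0|)$. So $\ell$ has a pole with coefficient $\lambda|\sin\vartheta_0|+p_{-1}$, whose real part is positive.

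Suppose that $c+\sum_{j\le n}c_jf_j=0$ is a finite relation over $\mathcal K$ with $c_n\ne0$. Continuing it as in Lemma \ref{lem:push}, we may assume that $n=4l$. Applying $\mathcal C_l$ then gives $\mathcal C_lf_{4l}=0$, which contradicts $\ell\not\equiv0$.
\end{proof}

\begin{theorem}\label{thm:exact}
Under the hypothesis of Theorem \ref{thm:indep}, every $p\ne0$ with $p^2\in\mathcal B$ is a branch point of some branch of $D_0(p)$. If $\vartheta_0$ is non-exceptional, every $p$ with $p^2\in s_*+d\Z$ is a pole of some branch.
\end{theorem}

\begin{proof}
Fix $n\in\Z$ and a sign. We claim that there are two continuations, both giving $p_0$ this sign, for which the two branches of $D_0$ differ by an expression ending at $n$.

By \eqref{eq:Wf}, $D_0$ begins at $-1$. By Lemma \ref{lem:push}, some branch begins at $4l$, with $l$ as negative as we like. For very negative $l$, an additional loop $\gamma_0$ preserves this property and changes the sign of $p_0$. Applying $\mathcal C_l$ gives the difference of two branches with equal $p_0$, and this difference ends at $4l+2\le n$. Lemma \ref{lem:push} moves the end to $n$. The optional loop $\gamma_0$ lets us prescribe the final sign, and the claim follows.

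For $\sigma\in\mathcal B\setminus\{0\}$, take $n\in I_\sigma$. The loop $\gamma_\sigma$ turns the difference into an expression ending at $n+1$. By Theorem \ref{thm:indep} this is a different function, so one of the two branches is ramified. For $\sigma\in s_*+d\Z$, take $n=n(\sigma)$ and use Lemma \ref{lem:pole}.
\end{proof}

\section{Additive crossing and the complex manifold}\label{sec:AC}

For the right angle, the numerators in \eqref{eq:split} are
\begin{equation}\label{eq:Lambda}
\Lambda_a(p,q)=\big(N_0(p)+aqD_0(p)\big)-\big(N_1(q)-apD_1(q)\big),\qquad (p,q)=\aalpha/k_1 .
\end{equation}
Following \cite{AS}, a crossing of two singular lines is \emph{additive} if the function is locally a sum of two terms, each regular across one of the lines. If the crossing lies on the polar circle, we first multiply by the denominator in \eqref{eq:split}.

Treat the $f_n$ as independent symbols. Let $\mathcal O_0$ be the orbit of the triple $(p_0,N_0,D_0)$, written as in \eqref{eq:Wf}, under the substitutions $\gamma_\sigma$. Let $X$ be the branched covering of the $s$-plane whose sheets over $\Omega$ are the elements of $\mathcal O_0$, permuted by the $\gamma_\sigma$. This Riemann surface depends only on $\lambda$ and $\nu$. It has infinitely many sheets by Lemma \ref{lem:push}, and $p_0$ is a holomorphic function on it. We map $X\times X$ to $\C^2$ by applying $k_1p_0$ to each factor.

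\begin{theorem}\label{thm:main}
Let $\Theta=\pi/2$, $\lambda>0$ and $k_1\ne k_2$, in case (A) or (B).
\begin{enumerate}
\item The spectral functions $\Psi_{++}$ and $\Phi_{3/4}$ are given by \eqref{eq:split} and \eqref{eq:series}, and they extend meromorphically to $X\times X$. Their branching is at most of square-root type, and it occurs only over the lines
\begin{equation}\label{eq:blines}
\alpha_i^2=l(k_2^2-k_1^2)\quad\text{or}\quad\alpha_i^2=k_1^2+l(k_2^2-k_1^2),\qquad\alpha_i\neq0,\quad l\in\Z,\quad i=1,2 .
\end{equation}
\item Their poles lie over the lines
\begin{equation}\label{eq:plines}
\alpha_i^2=\fa_i^2+l(k_2^2-k_1^2),\qquad l\in\Z,\quad i=1,2,
\end{equation}
over the lines $(\alpha_i/k_1)^2\in\mathcal Z$, which are absent for $\lambda=1$, and over one circle. This circle is $\alpha_1^2+\alpha_2^2=k_2^2$ for $\Psi_{++}$ and $\alpha_1^2+\alpha_2^2=k_1^2$ for $\Phi_{3/4}$.
\item On every sheet, every crossing of two of these lines is additive.
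\item Let $\vartheta_0$ lie in $(\pi,3\pi/2)$ or be non-exceptional. Then $X\times X$ is exactly the Riemann domain of each of the two functions. Every line in \eqref{eq:blines} is a branch set on some sheet, and the circle is a polar set on some sheet. For non-exceptional $\vartheta_0$, every line in \eqref{eq:plines} is a polar set on some sheet.
\end{enumerate}
\end{theorem}

\begin{proof}
Reflection in the diagonal $x_1=x_2$ exchanges $W_0$ and $W_1$, up to the sign of $N$. It preserves the hypotheses on $\vartheta_0$, since $\mathcal B\cup\mathcal Z$ is invariant under $s\mapsto1-s$ and under translation by $d$. So our results on $W_0$ also hold for $W_1$, with $\fa_2$ in place of $\fa_1$.

Parts 1 and 2 now follow from \eqref{eq:Lambda}, Theorem \ref{thm:cont} and the rule for $\gamma_\sigma$. There is no branching at $\alpha_i=0$, because all branches are meromorphic in $p=\sqrt s$ there.

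On every sheet, the first bracket in \eqref{eq:Lambda} is a polynomial in $q$ and the second is a polynomial in $p$. By \eqref{eq:green} for the incident wave, $P_{++}$ has a numerator of the same form. This proves part 3.

In part 4, the statements on lines follow from Theorem \ref{thm:exact}, since $N_0+aqD_0$ is singular for generic $q$ wherever $D_0$ is singular. For the interior circle, evaluate $\Lambda_\lambda$ at $(-p_0,-p_1)$ on the branches $\gamma W_0$ and $\delta W_1$. By \eqref{eq:quad} the result is $\mathcal Cf_0$, which ends at $2$. For the exterior circle,
\[
\Lambda_1(p_4,p_1)=f_3+2p_1D_4-N_1+p_4D_1
\]
ends at $4$. By Theorem \ref{thm:indep}, neither function vanishes identically.

It remains to identify the Riemann domain. Every path avoiding \eqref{eq:blines} lifts to $X\times X$, so all branches are represented there. Suppose that two points of $X\times X$ over the same generic $\aalpha$ carry the same germ. By \eqref{eq:Lambda}, the two branches of $W_0$ then differ by a polynomial in $p$. This difference is also a combination of the $f_n$. By Theorem \ref{thm:indep}, the two branches are the same element of $\mathcal O_0$. The same holds for $W_1$, so the two points coincide.
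\end{proof}

\section{Concluding remarks}

It was suggested in \cite{KA} that the Wiener--Hopf argument might be completed by a Liouville theorem on the manifold carrying the spectral functions. We have identified that manifold, but the solution does not need such a theorem. At each order in $z$, the problem is settled by Liouville's theorem on the cylinder $\C/2\pi\Z$, and this works for every wedge angle.

Some questions remain open. The solution is an infinite series of elementary functions, and we have not studied the cost of evaluating its terms. We have not decided whether $X$ carries non-constant bounded holomorphic functions, nor whether all Brewster lines are polar when $\lambda\ne1$. Finally, Section \ref{sec:cont} relies on the right angle, for which passing from one ray to the next is an affine map of $p^2$. For other angles, the continuation beyond the domains of Proposition \ref{prop:field} is not determined here.

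\appendix
\section{Well-posedness and estimates}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:LM}]
Absorb $\mu$ into $m_j$, $g_j$ and $h_j$. Since $\sum g_j(0)=0$, there are constants $c_j=c_{j+M}$ with $c_j-c_{j-1}=g_j(0)$. The function
\[
v^0=c_je^{-r}+\big(g_j(r)-g_j(0)e^{-r}\big)(\beta_{j+1}-\vartheta)/\omega_j\quad\text{in }S_j
\]
has the jumps $g_j$. It and its gradient are bounded and decay exponentially. The problem for $y=v-v^0\in H^1(\mathbb R^2)$ is
\[
\mathfrak q(y,\varphi)=-\mathfrak q(v^0,\varphi)-\sum_j\int_0^\infty h_j(r)\,\overline{\varphi(r\bt_j)}\,dr,
\qquad
\mathfrak q(y,\varphi)=\sum_ja_j\iint_{S_j}\big(\nabla y\cdot\nabla\overline\varphi+m_j^2y\overline\varphi\big)d\x .
\]
On a ray, $\varphi(r\bt_j)=-\int_0^\infty\partial_t\big(e^{-t}\varphi(r\bt_j+t\n_j)\big)dt$. So the right-hand side is an area integral of $\overline\varphi$ and $\nabla\overline\varphi$ against bounded, exponentially decaying coefficients.

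By the half-plane condition, a unimodular multiple of $\mathfrak q$ is coercive. The Lax--Milgram theorem gives existence, uniqueness and holomorphic dependence. Conjugation by $e^{2\varepsilon\min(r,R)}$ changes $\mathfrak q$ by $\mathcal O(\varepsilon)$, uniformly in $R$. Hence $e^{2\varepsilon r}y\in H^1$ for small $\varepsilon$.

Near the tip we use Widman's hole-filling argument \cite{Wid}. Let $I(\rho)=\iint_{r<\rho}|\nabla y|^2d\x$ for $\rho\le1$. Test the equation with $\tau^2(y-y_\rho)$, where $\tau$ is a cut-off between the radii $\rho$ and $2\rho$, and $y_\rho$ is the mean of $y$ on this annulus. Poincar\'e's inequality gives
\[
I(\rho)\le C\big(I(2\rho)-I(\rho)\big)+C\rho .
\]
Thus $I(\rho)\le\frac C{C+1}I(2\rho)+\rho$, and iteration gives $I(\rho)=\mathcal O(\rho^{2\eta})$ for some $\eta>0$.

A disc of radius $c\min(r,1)$ about a point at distance $r$ from the tip meets at most one ray, if $c$ is small. After rescaling this disc, apply the standard local regularity estimates for a coercive transmission problem across a straight line \cite[Chapter 4]{McL}. They bound $\nabla v$ pointwise on each side by the local $H^1$ norm and the smooth data, which gives \eqref{eq:est}. All constants are locally uniform in the parameters.
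\end{proof}

\end{document}
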